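\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,longtable}
\usepackage[margin=2.5cm]{geometry}
\newcommand\g{\mathfrak g}
\newcommand\h{\mathfrak h}
\newcommand\s{\mathfrak s}
\newcommand\p{\mathfrak p}
\newcommand\q{\mathfrak q}
\newcommand\z{\mathfrak z}
\newcommand\fa{\mathfrak a}
\newcommand\fb{\mathfrak b}
\newcommand\ft{\mathfrak t}
\newcommand\fu{\mathfrak u}
\newcommand\gl{\mathfrak{gl}}
\newcommand\fsl{\mathfrak{sl}}
\newcommand\so{\mathfrak{so}}
\newcommand\fsp{\mathfrak{sp}}
\newcommand\C{\mathbb C}
\newcommand\T{\mathsf T}
\newcommand\tr{\operatorname{tr}}
\newcommand\ad{\operatorname{ad}}
\newcommand\Ad{\operatorname{Ad}}
\newcommand\rk{\operatorname{rk}}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}

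\title[Generic stabilizers of self-dual modules]
{Generic stabilizers of self-dual modules over reductive Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Reductive groups, generic stabilizers, orthogonal and symplectic modules}
\subjclass[2020]{14L30, 17B10, 22E46}

\begin{document}
\begin{abstract}
Let $\g$ be a complex reductive Lie algebra and $V$ a self-dual
$\g$-module, for instance an orthogonal or a symplectic one. We determine
the stabilizer in $\g$ of a generic vector of $V$, without assuming that
$\g$ is simple or that $V$ is irreducible. Besides the known modules over
simple algebras, the answer involves a table with 27 entries and one family
of labelled graphs.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

We work over $\C$. Let $G$ be a connected reductive group and $V$ a
$G$-module. The stabilizers $\g_v$ of the vectors in some dense open subset
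of $V$ are all conjugate \cite[\S7]{PV}. Any one of them is called the
{\it generic stabilizer} and is denoted by $\s(\g,V)$.

The problem of listing the modules with $\s(\g,V)\neq0$ goes back to
\cite{AVE}. Elashvili solved it for simple $\g$ \cite{E1} and for irreducible
modules over semisimple $\g$ \cite{E2}. In general the stabilizer can be
spread diagonally over arbitrarily many simple ideals. The purpose of this
paper is to solve the problem for all reductive $\g$ and all $V$ with
$V\cong V^*$.

The following notion is the counterpart for modules of Losev's essential
subalgebras \cite{L}.

\begin{defi}
Let $\g^{ess}$ be the ideal of $\g$ generated by $\s(\g,V)$. The module $V$
is {\it essential} if $\g^{ess}=\g$. Equivalently, $\s(\g,V)$ projects
non-trivially to each simple ideal and surjectively onto the center
$\z(\g)$.
\end{defi}

\begin{defi}
A self-dual module is {\it decomposable} if it is a direct sum of two nonzero
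self-dual submodules such that no simple ideal acts non-trivially on both.
Every self-dual module is a sum of indecomposable ones, no two of which share
a simple ideal. These are its {\it components}.
\end{defi}

Our answer uses two constructions. A {\it diagram} $\Gamma$ is a finite
connected graph without loops, possibly with multiple edges, with an integer
$n_p\geqslant1$ at each vertex $p$. Vertices may also carry {\it tails} of two
kinds: $\chi$-tails, and, if $n_p\geqslant2$, $\Lambda$-tails. There must be at
least one edge or tail. Let $k$ be the number of $\chi$-tails, and let
$\chi_1,\dots,\chi_k$ be independent characters of a $k$-dimensional torus.
Put $\g(\Gamma)=\bigoplus_p\fsp_{2n_p}\oplus\ft_k$ and write
$\T(E)=E\oplus E^*$. The module $V(\Gamma)$ is the direct sum of
\begin{itemize}
\item $\C^{2n_p}\otimes\C^{2n_{p'}}$ for each edge $e=pp'$; here we put
$c_e=\min(n_p,n_{p'})$;
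\item $\Lambda^2_0\C^{2n_p}$ for each $\Lambda$-tail $e$ at $p$; here $c_e=n_p$;
\item $\T(\C^{2n_p}\otimes\chi_j)$ for the $j$-th $\chi$-tail $e$, attached at
$p$; here $c_e=1$.
\end{itemize}
A vertex is {\it inner} if it meets at least two edges or tails. An edge is
inner if both its ends are. For an inner vertex $p$ with $n_p\geqslant2$, let
$w_1,\dots,w_r$ be the numbers $\min(c_e,n_p-1)$, where $e$ runs over the edges
and tails at $p$, and put
$$\delta_p=\sum_{i<j}w_iw_j-\sum_iw_i+1\geqslant0.$$
For the other vertices put $\delta_p=0$. The {\it defect} of $\Gamma$ is
\begin{equation}\label{eq:defect}
\delta(\Gamma)=b_1(\Gamma)+k+\sum_p\delta_p+\sum_{e\text{ inner}}(c_e-1),
\end{equation}
where $b_1$ is the first Betti number. Finally, put
$d_p=\max(0,n_p-\sum_{e\ni p}c_e)$.

The modules in Table~\ref{Tbl:cores} are called {\it cores}. To {\it attach} a
diagram $\Gamma$ to an ideal $\fb\cong\fsl_2$ of a core means to add
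$V(\Gamma)$ to the core, identifying $\fb$ with the ideal of $\g(\Gamma)$ at a
vertex with label $1$.

Dividing $\g$ by the kernel of $V$ and removing trivial summands, we may
restrict attention to faithful modules with $V^\g=0$.

\begin{Thm}\label{Thm:main}
Let $V\neq0$ be a faithful self-dual $\g$-module with $V^\g=0$.
\begin{itemize}
\item[(a)] The ideal $\g^{ess}$ is the largest ideal of $\g$ over which $V$ is
essential, and $\s(\g,V)=\s(\g^{ess},V)$.
\item[(b)] Let $V_i$ be the components of $V$ and $\g_i$ the image of $\g$ in
$\gl(V_i)$. Then $\s(\g,V)=\g\cap\bigoplus_i\s(\g_i,V_i)$. The module $V$ is
essential if and only if every $V_i$ is essential over $\g_i$.
\item[(c)] Let $V$ be indecomposable. Then $V$ is essential if and only if, up
to an isomorphism of Lie algebras, one of the following holds:
\begin{enumerate}
\item $\g$ is simple and $\s(\g,V)\neq0$, so that $V$ is in the list of \cite{E1};
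\item $(\g,V)=(\g(\Gamma),V(\Gamma))$ for a diagram with $\delta(\Gamma)\leqslant1$;
\item $V$ is obtained from a core by attaching disjoint diagrams of defect $0$
to some (possibly none) of its ideals $\fsl_2$, one diagram to each.
\end{enumerate}
\item[(d)] In case {\rm(2)}, $\s(\g,V)\cong\q\oplus\bigoplus_p\fsp_{2d_p}$. Here
$\q=\fsl_2^{\oplus c_e}$ if $\Gamma$ consists of a single edge or a single
$\Lambda$-tail $e$. Otherwise $\q=\fsl_2$ for $\delta(\Gamma)=0$ and
$\q=\ft_1$ for $\delta(\Gamma)=1$. In case {\rm(3)}, $\s(\g,V)$ is isomorphic
to the direct sum of the algebra in Table~\ref{Tbl:cores} and the algebras
$\fsp_{2d_p}$ of the attached diagrams.
\end{itemize}
\end{Thm}

{\small\renewcommand{\arraystretch}{1.25}
\begin{longtable}{|c|l|l|l|}
\caption{Cores}\label{Tbl:cores}\\\hline
N&$\g$&$V$&$\s(\g,V)$\\\hline\endfirsthead\hline
N&$\g$&$V$&$\s(\g,V)$\\\hline\endhead
1&$\fsl_2$&$\C^2$&$\fu_1$\\\hline
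2&$\fsl_2$&$\ad$&$\ft_1$\\\hline
3&$\so_m+\fsp_{2n}$, $m\geqslant3$&$\C^m\otimes\C^{2n}$&
$\ft_n+\so_{m-2n}$ if $m\geqslant2n$\\
&&&$\ft_{[m/2]}+\fsp_{2n-m}$ if $m<2n$\\\hline
4&$\so_5+\fsl_2$&$\C^5\otimes\C^2+S$&$\ft_1$\\\hline
5&$\so_6+\fsl_2$&$\C^6\otimes\C^2+\T(S)$&$\ft_1$\\\hline
6&$\so_6+\fsl_2+\ft_1$&$\C^6\otimes\C^2+\T(S_{(1)})$&$\ft_2$\\\hline
7&$G_2+\fsl_2$&$\C^7\otimes\C^2$&$\gl_2$\\\hline
8&$\so_7+\fsl_2$&$\C^7\otimes\C^2+S$&$\gl_2$\\\hline
9&$\so_7+\fsl_2$&$S\otimes\C^2+k\C^7$, $0\leqslant k\leqslant2$&$\gl_{3-k}$\\\hline
10&$\so_7+\fsp_4$&$S\otimes\C^4$&$\ft_2$\\\hline
11&$\so_8+\fsl_2$&$\C^8\otimes\C^2+kS$, $1\leqslant k\leqslant3$&$\gl_{4-k}$\\\hline
12&$\so_8+\fsl_2+\fsl_2'$&$\C^8\otimes\C^2+S\otimes(\C^2)'$&$\gl_2+\ft_1$\\\hline
13&$\so_8+\fsp_4$&$\C^8\otimes\C^4+S$&$\ft_2$\\\hline
14&$\so_9+\fsl_2$&$S\otimes\C^2$&$\gl_3$\\\hline
15&$\so_{12}+\fsl_2$&$\C^{12}\otimes\C^2+S$&$\gl_4$\\\hline
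16&$\fsl_m+\fsl_d$, $m\geqslant d\geqslant2$, $m\geqslant3$&$\T(\C^m\otimes\C^d)$&
$\fsl_{m-d}+\ft_{d-1}$\\\hline
17&$\fsl_m+\fsl_d+\ft_1$, $m>d\geqslant2$&$\T(\C^m\otimes\C^d_{(1)})$&
$\fsl_{m-d}+\ft_d$\\\hline
18&$\fsl_4+\fsl_2$&$\T(\C^4\otimes\C^2)+\Lambda^2\C^4$&$\ft_1$\\\hline
19&$\fsl_n+\ft_1$, $n\geqslant3$&$k\T(\C^n_{(1)})$, $1\leqslant k<n$&$\gl_{n-k}$\\\hline
20&$\fsl_n+\ft_1$, $n=2m+1\geqslant5$&$\T((\Lambda^2\C^n)_{(1)})$&
$\fsl_2^{\oplus m}+\ft_1$\\\hline
21&$\fsl_n+\ft_1$, $n=2m\geqslant4$&$\T(\Lambda^2\C^n)+\T(\C^n_{(1)})$&$\ft_1$\\\hline
22&$\fsl_n+\ft_1$, $n=2m+1\geqslant5$&
$\T((\Lambda^2\C^n)_{(1)})+\T(\C^n_{(-m)})$&$\ft_1$\\\hline
23&$\fsl_4+\ft_1$&$\Lambda^2\C^4+\T(\C^4_{(1)})$&$\gl_2$\\\hline
24&$\fsl_6+\ft_1$&$\Lambda^3\C^6+k\T(\C^6_{(1)})$, $k=1,2$&
$\fsl_{3-k}^{\oplus2}+\ft_1$\\\hline
25&$\so_{10}+\ft_1$&$\T(S_{(1)})$&$\gl_4$\\\hline
26&$\fsp_6+\fsl_2$&$\C^6\otimes\C^2+\Lambda^3_0\C^6$&$\ft_1$\\\hline
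27&$\fsp_{2n}+\fsp_{2m}$, $n\geqslant2$&$\C^{2n}\otimes\C^{2m}+\C^{2n}$&
$\fu_{\min(n,m)}+\fsp_{2n-2m-1}$\\\hline
\end{longtable}}

See Section~\ref{Sec:not} for the notation.

\begin{Rem}
For an arbitrary $G$-module $W$ the module $\T(W)$ is self-dual. By
\cite[\S8]{K1}, the highest weights of $\C[W]$ span a space of dimension
$\rk\g-\rk\s(\g,\T(W))$. So the theorem gives this dimension for every $W$. It
also gives the principal isotropy algebra of every real representation of a
compact Lie group. It does not give the component groups of the stabilizers,
or $\s(\g,W)$ itself when $W\not\cong W^*$.
\end{Rem}

\begin{Rem}
Apart from \cite{E1,E2}, the closest earlier results are as follows. Losev
\cite{L} treats the modules $\g/\h$ over reductive subalgebras $\h\subset\g$. We
use his reduction to the essential ideal and his form of the index inequality.
Knop \cite{K2} treats multiplicity free symplectic modules, and gluing along
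ideals $\fsl_2$ appears there. A recursive procedure that handles any one given
symplectic module is contained in \cite{K3}.

Orthogonal modules correspond to representations of compact groups. Partial
classifications of these are due to Kr\"amer \cite{Kr} and to W.-C.~Hsiang and
W.-Y.~Hsiang \cite{HH}; see also \cite{GKW}. Non-simple compact groups are
studied by means of weight systems in \cite[Ch.~V, \S\S4--5]{H}. We have not
compared our list with that chapter entry by entry, and we claim no priority
for individual orthogonal entries. Modules containing a symplectic irreducible
summand with odd multiplicity lie outside the compact theory.
\end{Rem}

\section{Basic properties of essential modules}

We fix a generic $v\in V$ and write $\s=\g_v$. Suppose that $V=V_1\oplus V_2$
and that a connected algebraic group $K$, not necessarily contained in $G$,
acts linearly on $V_1$. Then $(kv_1,v_2)$ is again generic for $k$ in a dense
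open subset of $K$. We use this with $K$ a simple factor of $G$, or a classical
group acting on a tensor factor of $V_1$. In this way {\it the vectors and
subspaces attached below to different summands are always taken in general
position}.

\begin{Lem}\label{Lem:basic}
\begin{enumerate}
\item If $\fa$ is an ideal of $\g$, then $\s(\fa,V)=\s\cap\fa$.
\item A submodule $U$ of an essential module is essential over the image of
$\g$ in $\gl(U)$.
\item If $V=V_1\oplus V_2$, then $\s$ is the generic stabilizer of $\s(\g,V_1)$
in $V_2$.
\end{enumerate}
\end{Lem}
\begin{proof}
Use $\fa_v=\g_v\cap\fa$ and $\g_{v_1+v_2}=(\g_{v_1})_{v_2}\subset\g_{v_1}$.
\end{proof}

The next two lemmas are standard and are used in a similar way in \cite{L}.

\begin{Lem}\label{Lem:torus}
Let $A$ be a connected semisimple group, $P$ a closed subgroup, and $\ft$ the
Lie algebra of a subtorus of $A$. For generic $a\in A$, the algebra
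$\ft\cap\Ad(a)\p$ lies in an ideal of $\fa$ contained in $\p$.
\end{Lem}
\begin{proof}
This is the stabilizer in $\ft$ of a generic point of $A/P$. For a torus action
it equals the kernel of the action. So it lies in the ideal
$\bigcap_{a\in A}\Ad(a)\p$.
\end{proof}

\begin{Lem}\label{Lem:quot}
Let $\g=\fa\oplus\fb$ with $\fa$ semisimple. The projection of $\s$ to $\fb$ is
the generic stabilizer of $\fb$ on $V/\!/A$.
\end{Lem}
\begin{proof}
A general fiber of $V\to V/\!/A$ contains a dense $A$-orbit \cite[\S3]{PV}.
\end{proof}

We shall need the classical normal forms of generic matrices.

\begin{Lem}\label{Lem:normal}
Let $A,B$ be vector spaces and $c=\min(\dim A,\dim B)$. Let $(x,y)$ lie in the
product of the full linear, orthogonal or symplectic algebras of $A$ and $B$,
as appropriate.
\begin{enumerate}
\item A generic element of $\T(A\otimes B)$ determines biorthogonal systems
$e_i\in A$, $e_i^*\in A^*$ and $f_i\in B$, $f_i^*\in B^*$, $i\leqslant c$. It is
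killed by $(x,y)$ if and only if $e_i,e_i^*,f_i,f_i^*$ are eigenvectors with
eigenvalues of the form $\alpha_i,-\alpha_i,-\alpha_i,\alpha_i$.
\item Let $A,B$ be orthogonal and $\dim B\leqslant\dim A$. If $(x,y)$ kills a
generic element of $A\otimes B$, then $y=0$.
\item Let $A,B$ be symplectic. A generic element of $A\otimes B$ determines
mutually orthogonal non-degenerate planes $A_i\subset A$, similar planes
$B_i\subset B$, and isomorphisms $\varphi_i:A_i\to B_i$, $i\leqslant c/2$. It is
killed by $(x,y)$ if and only if the planes are invariant and
$\varphi_ix=y\varphi_i$.
\item Let $A$ be orthogonal and $B$ symplectic. A generic element of
$A\otimes B$ determines mutually orthogonal hyperbolic pairs $e_{\pm i}\in A$
and $f_{\pm i}\in B$, $1\leqslant i\leqslant c/2$. If $c$ is odd, it also
determines a nonzero $f_0\in B$ orthogonal to all $f_{\pm i}$. It is killed by
$(x,y)$ if and only if $xe_{\pm i}=\pm\alpha_ie_{\pm i}$ and
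$yf_{\pm i}=\pm\alpha_if_{\pm i}$ for some $\alpha_i$, and $yf_0=0$.
\end{enumerate}
\end{Lem}
\begin{proof}
Regard the tensor as a linear map, and compose it with its adjoint, or in (1)
with the second map. The resulting operators on $A$ and $B$ commute with $x$
and $y$. Generically their nonzero eigenvalues are simple, except in (3), where
they are double. The eigenspaces are the stated lines and planes, and the tensor
matches those of $A$ with those of $B$. In (4) with $c$ odd there remains a term
$e_0\otimes f_0$, where $e_0$ spans the orthogonal complement of the
$e_{\pm i}$. In (2) the eigenlines in $B$ are non-isotropic, so $y$ kills them.
\end{proof}

\begin{proof}[Proof of parts (a) and (b) of Theorem~\ref{Thm:main}]
By Lemma~\ref{Lem:basic}(1), $\s(\g^{ess},V)=\s$, so $V$ is essential over
$\g^{ess}$. If $V$ is essential over an ideal $\fa$, then $\s\cap\fa$ generates
$\fa$, whence $\fa\subset\g^{ess}$.

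In (b), the algebra $\g\subset\bigoplus\g_i$ contains $\bigoplus[\g_i,\g_i]$, and
the formula for $\s$ is clear. Necessity is Lemma~\ref{Lem:basic}(2).
Conversely, let all $V_i$ be essential. For any $z\in\z(\g)$ and any $i$ there is
$x_i\in[\g_i,\g_i]$ with $(x_i+z)v_i=0$, and then $z+\sum x_i\in\s$. Hence $\s$
maps onto $\z(\g)$ and onto every $\s(\g_i,V_i)$.
\end{proof}

\section{Indices and essential blocks}

For a simple Lie algebra $\fa$, the {\it index} $l_\fa(V)$ is defined by
$\tr_V(x^2)=l_\fa(V)\tr(\ad x)^2$, $x\in\fa$. It is additive in $V$. The
following is \cite[Proposition~3.1]{L}, which extends results of \cite{AVE,E1}.

\begin{Prop}\label{Prop:index}
Let $V$ be a faithful $\g$-module with $l_\fa(V)\geqslant1$ for all simple ideals
$\fa$. Then $\s$ is contained in the sum of the simple ideals with
$l_\fa(V)=1$.
\end{Prop}

Table~\ref{Tbl:index} is taken from \cite{AVE,E1}. Up to automorphisms, it lists
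all non-trivial irreducible modules over simple algebras that have index at
most $1/2$, or are self-dual of index at most $1$.

{\small\renewcommand{\arraystretch}{1.3}
\begin{longtable}{|ll|ll|ll|}
\caption{Irreducible modules of small index}\label{Tbl:index}\\\hline
orthogonal&$l$&symplectic&$l$&not self-dual&$l$\\\hline
adjoint&$1$&$\fsp_{2n},\ \C^{2n}$&$\frac1{2n+2}$&
$\fsl_n,\ \C^n$, $n\geqslant3$&$\frac1{2n}$\\
$\so_m,\ \C^m$, $m\geqslant5$&$\frac1{m-2}$&$\fsp_6,\ \Lambda^3_0\C^6$&$\frac58$&
$\fsl_n,\ \Lambda^2\C^n$, $n\geqslant5$&$\frac{n-2}{2n}$\\
$\fsp_{2n},\ \Lambda_0^2\C^{2n}$, $n\geqslant3$&$\frac{n-1}{n+1}$&
$\fsl_6,\ \Lambda^3\C^6$&$\frac12$&$\so_{10},\ S$&$\frac14$\\
$\so_7,\ S$&$\frac15$&$\so_{11},\ S$&$\frac49$&$E_6,\ \C^{27}$&$\frac14$\\
$\so_9,\ S$&$\frac27$&$\so_{12},\ S$&$\frac25$&&\\
$G_2,\ \C^7$&$\frac14$&$\so_{13},\ S$&$\frac8{11}$&&\\
$F_4,\ \C^{26}$&$\frac13$&$E_7,\ \C^{56}$&$\frac13$&&\\\hline
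\end{longtable}}

We use two known facts about these modules \cite{E1,S}. First, those without
non-constant invariants are $\C^n$ over $\fsl_n$, $\C^{2n}$ over $\fsp_{2n}$,
$\Lambda^2\C^n$ with $n$ odd, and $S$ over $\so_{10}$. Second, the generic
stabilizers of $\Lambda^3_0\C^6$, of $\Lambda^3\C^6$, and of $S$ over
$\so_{11},\so_{12},\so_{13}$ are, respectively,
$$\fsl_3,\qquad\fsl_3^{\oplus2},\qquad\fsl_5,\qquad\fsl_6,\qquad\fsl_3^{\oplus2}.$$
Each is the derived algebra of a Levi subalgebra.

A {\it block} is a minimal nonzero self-dual module. It is either $E$ with $E$
irreducible and self-dual, or $\T(E)$ with $E$ irreducible and not self-dual.
Every self-dual module is a sum of blocks.

\begin{Prop}\label{Prop:blocks}
A faithful essential block over $\g\neq0$ has one of the following types.
\begin{itemize}
\item[(A)] $[\g,\g]$ is simple and $E$ is in Table~\ref{Tbl:index}. If
$\z(\g)\neq0$, then $[\g,\g]$ has no non-constant invariants on $E$.
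\item[(B)] Core 16 or 17.
\item[(C)] $\C^{2m}\otimes\C^{2n}$ over $\fsp_{2m}\oplus\fsp_{2n}$.
\item[(D)] $U\otimes\C^{2n}$ as in core 3, 7, 10, 14, or core 9 with $k=0$.
\end{itemize}
\end{Prop}
\begin{proof}
Clearly $\g$ is not commutative. If $\z(\g)\neq0$, then a generic vector of $E$ is
an eigenvector, with nonzero eigenvalue, of an element of $[\g,\g]$. So $[\g,\g]$
has no non-constant invariants on $E$. Together with
Proposition~\ref{Prop:index}, this settles the case of simple $[\g,\g]$.

In the remaining case choose a simple ideal $\fa$ with $l_\fa(V)\leqslant1$. Write
$\g=\fa\oplus\fb$, $E=E_0\otimes E'$ accordingly, and $d=\dim E'\geqslant2$. Then
$d\,l_\fa(E_0)\leqslant1$ if $V=E$, and $2d\,l_\fa(E_0)\leqslant1$ if $V=\T(E)$. By
Lemma~\ref{Lem:normal}(2), $V$ is not a tensor product of orthogonal modules
over two complementary nonzero ideals.

{\it Case 1: $E_0$ is orthogonal.} Since $\T(E')$ is orthogonal, $V=E$ and $E'$ is
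symplectic. The index bound gives $d=2n<\dim E_0$. By
Lemma~\ref{Lem:normal}(4), the image of $\s$ in $\fb$ lies in a generic Cartan
subalgebra of $\fsp(E')$. So $\fb=\fsp_{2n}$ by Lemma~\ref{Lem:torus}.

The modules $\C^{26}$ and $\Lambda_0^2\C^6$ have cubic invariants, which are not
divisible by the quadratic form. These do not vanish at the generic isotropic
vectors $e_i$, which forces all $\alpha_i=0$. The module $\C^7\otimes\C^4$ over
$G_2\oplus\fsp_4$ has indices $1$ and $7/6$, so it is not essential. The other
possibilities allowed by the index bound are of type (D).

{\it Case 2: $E_0=\C^m$, $\fa=\fsl_m$, $m\geqslant3$.} Then $d\leqslant m$.
Lemmas~\ref{Lem:normal}(1) and \ref{Lem:torus} give $[\fb,\fb]=\fsl(E')$. If
$d=m$, the determinant shows that $\z(\g)=0$. This is type (B).

{\it Case 3: $E_0=\C^{2n}$, $\fa=\fsp_{2n}$.} Then $V=\C^{2n}\otimes M$, where
$M=E'$ or $\T(E')$, and $\dim M\leqslant2n+2$.

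Let $M$ be orthogonal. The image of $\s$ in $\fb$ lies in a generic Cartan
subalgebra of $\so(M)$, so $\fb$ is an ideal of $\so(M)$. If $\fb$ were a proper
ideal of $\so_4$, then $V$ would not be a block. Hence $\fb=\so(M)$, and we get
core 3.

Let $M=E'$ be symplectic. Then $\fb$ is simple, since otherwise $E'$ has an
orthogonal tensor factor and $V$ is a product of two orthogonal modules. By
Lemma~\ref{Lem:normal}(3), the image of $\s$ in $\fb$ preserves a generic
decomposition of $E'$ into orthogonal planes. So it kills a generic element of
$\Lambda^2E'$. If $d\geqslant4$, it follows that
$(d-2)l_\fb(E')=l_\fb(\Lambda^2E')\leqslant1$, and Table~\ref{Tbl:index} gives
$\fb=\fsp_d$. The same holds for $d=2$. This is type (C).

{\it Case 4: the other $E_0$.} The index bound gives $[\fb,\fb]=\fsl_2$, and $d=2$
except possibly for $E_7$ with $d=3$. For that exception, and for $\so_{10}$, we
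have $l_\fa(V)=1$ and $l_{\fsl_2}(V)>1$. This contradicts
Proposition~\ref{Prop:index}. Otherwise $E_0$ has an irreducible homogeneous
invariant, of degree at least $3$ because $E_0$ is not orthogonal. A generic
element of $E_0\otimes\C^2$ pulls it back to a binary form with distinct roots.
The image of $\s$ in $\fsl_2$ fixes these roots and is therefore zero. So this
case does not occur.
\end{proof}

\section{Classification of the summands attached to a simple ideal}

In this section $V$ is as in Theorem~\ref{Thm:main}, is indecomposable and
essential, and $\g$ is not simple. Fix a decomposition of $V$ into blocks. Let
$\fa$ be a simple ideal {\it of rank at least $2$}, and let $V_\fa$ be the sum of
the blocks on which $\fa$ acts non-trivially. By Lemma~\ref{Lem:basic}(2),
Propositions~\ref{Prop:index} and \ref{Prop:blocks} apply to the summands of $V$.
When we say that $V_\fa$ is core 12, we allow for the moment that its two ideals
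$\fsl_2$ coincide.

\begin{Lem}\label{Lem:alone}
If the generic stabilizer of a block in $V_\fa$ projects into a Cartan
subalgebra of $\fa$, then this block is the whole of $V_\fa$.
\end{Lem}
\begin{proof}
The generic stabilizer of any other block in $V_\fa$ has proper projection to
$\fa$. For types (B)--(D) this follows from Lemma~\ref{Lem:normal}. For type (A)
the stabilizer would otherwise contain $\fa$. Now apply Lemma~\ref{Lem:torus}.
\end{proof}

In particular, the adjoint module of $\fa$ does not occur. The lemma also applies
to $\C^m\otimes\C^{2n}$ when $\fa=\so_m$ and $2n\geqslant m-2$, and to
$\T(\C^n\otimes\C^d)$ when $\fa=\fsl_n$ and $d\geqslant n-1$.

Below, an element $x\in\s$ acts on $\fa$-modules through its component in $\fa$.
Most exclusions follow from one observation:
\begin{itemize}
\item[$(*)$] if an invariant multilinear form does not vanish on a collection of
eigenvectors of $x$, then their eigenvalues add up to zero.
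\end{itemize}
For $\fa=\fsl_n$, a block $\T(\C^n\otimes\C^d\otimes\chi)$ with $d\geqslant1$
provides $\min(n,d)$ {\it eigenpairs} $(e_i,e_i^*)$, as in
Lemma~\ref{Lem:normal}(1). We have:
\begin{itemize}
\item[$(**)$] two eigenpairs have the same eigenvalue if they come from different
blocks, or if other blocks provide a non-trivial $x$-invariant decomposition
$\C^n=P\oplus Q$.
\end{itemize}
Indeed, by general position $\langle e_1^*,e_2\rangle\neq0$ in the first case. In
the second, $\langle e_1^*,\pi e_2\rangle\neq0$, where $\pi$ is the projection
onto $P$, which commutes with $x$.

\begin{Prop}\label{Prop:D}
Let $U\otimes\C^{2n}$ be a block of type {\rm(D)} in $V_\fa$. If $\fa$ acts on the
factor $\C^{2n}$, then $V_\fa$ is this block. If $\fa$ acts on $U$, then $V_\fa$ is
one of the cores 3--15.
\end{Prop}
\begin{proof}
In Lemma~\ref{Lem:normal}(4), the $\alpha_i$ determine the action on the smaller
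factor. So there is $x\in\s$ with some $\alpha=\alpha_i\neq0$. Write
$e_\pm=e_{\pm i}$ and $f_\pm=f_{\pm i}$. Assume that $V_\fa$ contains further
blocks.

{\it Step 1.} Let $\fa=\fsp_{2n}$. Since $n\geqslant2$ and $\dim U\geqslant3$, the
block provides a third eigenvector $f$, namely $f_0$ or some $f_j$. By
Proposition~\ref{Prop:blocks}, any other block provides one of three things in
$\C^{2n}$.
\begin{itemize}
\item An eigenvector. This is the case for $\C^{2n}$, $\T(\C^{2n}\otimes\chi)$ and
$U'\otimes\C^{2n}$. Pairing it with $f_+$ and $f_-$ gives $\alpha=0$ by $(*)$.
\item An invariant non-degenerate plane. This is the case for type (C) and
$\Lambda_0^2\C^{2n}$. The projections of $f_+,f_-,f$ span three distinct eigenlines
in it. So $x$ vanishes on the plane and $\alpha=0$.
\item An invariant decomposition into two Lagrangian subspaces. This is the case
for $\Lambda_0^3\C^6$ and, when $\fa=\so_5$, for $\C^5\otimes\C^{2k}$. Pairing the
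two components of $f_+$ gives $2\alpha=0$.
\end{itemize}
This proves the first assertion.

{\it Step 2.} Let $\fa$ act on $U$. No other block can provide an eigenvector in
$U$, because it would pair non-trivially with both $e_+$ and $e_-$. In
particular there is no other block $U$ or $U\otimes\C^{2k}$. This disposes of $G_2$
and of $\so_m$ with $m\geqslant14$. It also disposes of $m=11,13$, where the generic
stabilizer of $S$ kills a vector in $\C^m$.

For $m=9,10$ there is a nonzero quadratic covariant $\gamma:S\to\C^m$. For $m=9$
it does not vanish at a generic isotropic spinor, since it is not divisible by
the quadratic form. If $U=\C^m$, then $\gamma$ turns an eigenvector in $S$ into one
in $U$. If $m=9$ and $U=S$, then the $\gamma(e_\pm)$ have eigenvalues $\pm2\alpha$,
so no other block can provide an eigenvector in $\C^9$. Thus $m\neq9,10$.

{\it Step 3.} Let $m=12$. The other blocks are half-spin modules. Passing to the
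stabilizer of one of them, we find that $\T(\C^6\otimes\C^{2n})$ is essential over
$\fsl_6\oplus\fsp_{2n}$. So $n=1$. Two half-spin modules would give the indices
$1$ and $3$. We get core 15.

Let $m=8$. The two half-spin modules cannot both provide eigenvectors
$\psi,\psi'$, by $(*)$ for the triality form at $(e_\pm,\psi,\psi')$. So
$V_\fa=\C^8\otimes\C^{2n}+S\otimes M$, where $M$ is trivial or is the tautological
module of some $\fsp_{2k}$. By Lemma~\ref{Lem:alone}, $n,k\leqslant2$, and so the
symplectic ideals have index greater than $1$. Hence $l_\fa(V_\fa)<1$, that is,
$2n+\dim M\leqslant5$. We get cores 11--13.

Let $m=7$, so that $V_\fa=\C^7\otimes M+S\otimes M'$. In the same way,
$\dim M+\dim M'\leqslant4$. If $M$ is trivial, we get core 9. Otherwise we may take
$U=\C^7$. If $\dim M'=2$, we have two generic, or two generic isotropic,
eigenvectors $\psi,\psi'\in S$. The invariant form on $\C^7\times S\times S$,
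evaluated at $(e_\pm,\psi,\psi')$, then gives $\alpha=0$. So we get core 8.

{\it Step 4.} Let $m=5$ or $6$. By Lemma~\ref{Lem:alone}, $n=1$. The pair $e_\pm$
gives an invariant decomposition $S=P\oplus Q$ into planes, on which $x$ has
traces $\pm\alpha$.

For $m=6$, all other blocks provide eigenpairs in $S=\C^4$. Two eigenpairs would
have the same eigenvalue by $(**)$. Their projections span $P$ and $Q$, so $x$
would be a scalar. Hence there is just one, and we get core 5 or 6.

For $m=5$, the planes $P,Q$ are Lagrangian. A block of type (C) provides an
invariant non-degenerate plane in $S$, hence an eigenvector in $\C^5$, which is
impossible. Other blocks of type (D) have been excluded already. As in Step 1, an
eigenvector in $S$ in general position has eigenvalue $0$. So the other blocks are
copies of $S$. Two copies would force $x$ to vanish on $S$. We get core 4.
\end{proof}

\begin{Prop}\label{Prop:sl}
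Suppose that $\fa$ is not a symplectic algebra and $V_\fa$ has no block of type
{\rm(D)}. Then $V_\fa$ is one of the cores 16--25.
\end{Prop}
\begin{proof}
First let $\fa=\fsl_n$, and let $V_\fa$ properly contain a block
$\T(\C^n\otimes\C^d\otimes\chi)$ of type (B). Some $x\in\s$ has two different
eigenvalues on its eigenpairs. By $(**)$, the other blocks provide no invariant
decomposition of $\C^n$. Such a decomposition is provided by any eigenpair and by
$\Lambda^3\C^6$. It is also provided by $\T(\Lambda^2\C^n\otimes\chi')$, $n\geqslant4$:
the composition of a generic bivector and a generic $2$-form has $[n/2]$
two-dimensional eigenspaces and, for odd $n$, a one-dimensional kernel.

Hence $n=4$, and the rest of $V_\fa$ is one copy of $\Lambda^2\C^4$. By
Lemma~\ref{Lem:alone}, $d=2$. Every $x\in\s$ kills a generic $2$-form, so
$\alpha_1+\alpha_2=0$ and $\chi(x)=0$. As $\s$ maps onto $\z(\g)$, we have
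$\chi=0$. This is core 18.

It remains to consider the case where all blocks of $V_\fa$ have type (A). Then
$V=V_\fa$ and $\z(\g)\neq0$, so $l_\fa(V)<1$. By Proposition~\ref{Prop:blocks},
$\fa$ is $\so_{10}$ or $\fsl_n$.

For $\so_{10}$, the index bound allows just one block $\T(S\otimes\chi)$, and
$\chi\neq0$. A block $\C^{10}$ would give $\chi=0$, by $(*)$ for the invariant
$(u,\gamma(\psi))$. We get core 25.

For $\fsl_n$, let $k$ be the number of blocks $\T(\C^n\otimes\chi)$. By $(**)$
they all have the same $\chi$. The index bound leaves the following possibilities
for the rest of $V$.
\begin{itemize}
\item Nothing, and $k<n$. This is core 19.
\item $\Lambda^3\C^6$, and $k\leqslant2$. This is core 24.
\item $\Lambda^2\C^4$, and $k\leqslant2$. For $k=2$, the $2$-form pairs the two
eigenvectors, so $\chi=0$. For $k=1$ we get core 23.
\item $\T(\Lambda^2\C^n\otimes\chi')$ with $n\geqslant4$, and $k\leqslant1$. For $k=0$
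we get core 20.
\end{itemize}
In the last case with $k=1$, put $m=[n/2]$. An element $x\in\s$ has trace
$-\chi'(x)$ on each of the $m$ planes found above. It has the eigenvalue $-\chi(x)$
on each of them, and on the kernel line if $n$ is odd. Its total trace is zero. So
$\chi'=0$ for even $n$, and $m\chi'+\chi=0$ for odd $n$. These are cores 21 and 22.
\end{proof}

Call a block {\it ordinary} if it can occur in a diagram. That is, it has type
(C), or is $\Lambda_0^2\C^{2n}$, or is $\T(\C^{2n}\otimes\chi)$ over
$\fsp_{2n}\oplus\ft_1$ with $\chi\neq0$. An ordinary block provides $c_e$ mutually
orthogonal invariant non-degenerate planes in $\C^{2n}$. These are, respectively,
the planes of Lemma~\ref{Lem:normal}(3), the eigenspaces of a generic element of
$\Lambda^2_0\C^{2n}$, and the span of the two vectors. We note that
\begin{itemize}
\item[$(\dagger)$] in an essential module, $\s$ cannot vanish on all the planes of an
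ordinary block.
\end{itemize}
Otherwise $\s$ would project trivially to the smaller of the two ideals in the
first case, to $\fsp_{2n}$ in the second, and would lie in $\ker\chi$ in the third.

\begin{Prop}\label{Prop:sp}
Let $\fa=\fsp_{2n}$, and suppose $V_\fa$ has no block of type {\rm(D)}. Then either
all blocks of $V_\fa$ are ordinary, or $V_\fa$ is core 26 or 27. In core 27 with
$m\geqslant2$, the ideal $\fsp_{2m}$ acts on no further block of $V$.
\end{Prop}
\begin{proof}
The possible non-ordinary blocks are $\Lambda^3_0\C^6$ and $\C^{2n}$. As
$\g\neq\fa$, the module $V_\fa$ contains a block of type (C) or a block
$\T(\C^{2n}\otimes\chi)$.

Suppose that $\Lambda_0^3\C^6$ occurs. Its Lagrangian decomposition excludes
$\T(\C^6\otimes\chi)$, as in Step 1 above. Pass to its stabilizer $\fsl_3$. A block
$\C^6\otimes\C^{2m}$ becomes the essential block $\T(\C^3\otimes\C^{2m})$, so $m=1$.
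By Proposition~\ref{Prop:sl}, $\fsl_3$ acts on no further block. We get core 26.

Now suppose that $\Lambda_0^3\C^6$ does not occur and $\C^{2n}$ does, with generic
vector $u$. Then $\s$ kills the projection $u_A$ of $u$ to each plane $A$ of each
ordinary block. In each of the following cases $\s$ vanishes on these planes,
contrary to $(\dagger)$.
\begin{itemize}
\item There is a second block $\C^{2n}$.
\item There are two ordinary blocks, with planes $A$ and $B$. Then $\s$ also kills
the projection of $u_B$ to $A$. This is not proportional to $u_A$, because
$A\cap B=0$.
\item The ordinary block is $\T(\C^{2n}\otimes\chi)$. Then $\s$ acts on $A$ by
operators that are both semisimple and nilpotent.
\end{itemize}
So $V_\fa$ is core 27.

Let $m\geqslant2$. Then $\s$ kills a generic vector in each plane
$B_i\subset\C^{2m}$ of the block $\C^{2n}\otimes\C^{2m}$, and there are at least two
such planes. By the cases already treated, a further block for $\fsp_{2m}$ is
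$\C^{2m}$ or is ordinary. The former gives a second killed vector in each $B_i$. So
does the latter, by projecting from $B_j$ to one of its planes and then to $B_i$.
Both contradict $(\dagger)$.
\end{proof}

\section{Computation of the stabilizers and the end of the classification}

\begin{Prop}\label{Prop:diag}
Let $\Gamma$ be a diagram and $\s=\s(\g(\Gamma),V(\Gamma))$. If
$\delta(\Gamma)\geqslant2$, then $\s$ vanishes on the planes of all blocks. If
$\delta(\Gamma)\leqslant1$, then $V(\Gamma)$ is essential and $\s$ is as in
Theorem~\ref{Thm:main}(d). In that case $\q$ projects injectively to the ideal at
each vertex with label $1$.
\end{Prop}
\begin{proof}
An element $x$ lies in $\s$ if and only if it preserves all the planes, commutes
with the isomorphisms $\varphi_i$ of the edges, and acts on the two vectors of the
$j$-th $\chi$-tail by $\mp\chi_j(x)$. The elements vanishing on all planes form
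$\bigoplus_p\fsp_{2d_p}$. It remains to find the algebra $\q$ of possible
restrictions $(q_A)$ to the planes. This is immediate if there is no inner vertex,
so assume that there is one.

{\it Step 1.} Consider one inner vertex $p$, and put $n=n_p$. For planes $A,B$ of
different blocks, the orthogonal projection $A\to B$ is an isomorphism
intertwining $q_A$ and $q_B$. So one $q_A$ determines all the others. We claim that
the condition of preserving all planes at $p$ allows exactly
$$q_A\in\fsl_2\ \ (\delta_p=0),\qquad
q_A\in\text{a Cartan subalgebra}\ \ (\delta_p=1),\qquad
q_A=0\ \ (\delta_p\geqslant2).$$
This is clear for $n=1$. Let $n\geqslant2$. If a block has $n$ planes, omit one of
them, since it is the orthogonal complement of the rest. The remaining planes and
the projections form a complete multipartite graph with parts of sizes
$w_1,\dots,w_r$. Its first Betti number is $\delta_p$.

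A family $(q_A)$ commuting with the projections preserves the form induced on the
external sum $\bigoplus A$. The span of the planes is non-degenerate, so it is the
quotient of this sum by the radical. Hence the family comes from an element of
$\fsp_{2n}$. Thus the allowed $q_A$ form the centralizer of the holonomy of the graph.

For $\delta_p=0$ there is no holonomy. The equality $\delta_p=1$ means that
$w=(2,2)$ or $(1,1,1)$. If $\delta_p\geqslant2$, then the configuration contains one
of type $(3,2)$, $(2,1,1)$ or $(1,1,1,1)$. By openness, it suffices to find one
configuration of each of these five types with the required centralizer.

Except for $(1,1,1,1)$ with $n=2$, we have $\sum w_i\leqslant n+1$. Identify
$\C^{2n}$ with $\mathbb H^n$ and take quaternionic lines as planes. The projections
are then the entries of a Gram matrix. Let $N\neq0$ be any quaternionic Hermitian
matrix with zero diagonal blocks of sizes $w_i$. For some $t>0$ the matrix $1+tN$
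is positive semidefinite and singular. So it is the Gram matrix of vectors in
$\mathbb H^n$. The holonomies can therefore be prescribed arbitrarily in
$\mathrm{Sp}(1)$, up to scalars. Take one non-central holonomy in the first two
types, and two non-commuting ones in the others.

In the exceptional case, the four planes correspond to four generic lines in
$\C^5$, and these have zero stabilizer in $\so_5$. The claim is proved.

{\it Step 2.} Vertices that are not inner impose no condition on $(q_A)$. Consider
the graph on the inner vertices in which each inner edge $e$ is replaced by $c_e$
edges, one for each $\varphi_i$. It is connected, so $\q$ embeds in a single
$\fsl_2$. Its first Betti number is $b_1(\Gamma)+\sum_{e\text{ inner}}(c_e-1)$.

Without moving any plane, we may compose each $\varphi_i$ with a generic element of
$\mathrm{SL}_2$, and replace the two vectors of each $\chi$-tail by a generic basis of
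their span. Then each independent cycle, each $\chi$-tail and each vertex with
$\delta_p=1$ confines $\q$ to a Cartan subalgebra, and these subalgebras are pairwise
distinct. A vertex with $\delta_p\geqslant2$ forces $\q=0$. There are no other
conditions.

By (\ref{eq:defect}), $\q$ is $\fsl_2$, $\ft_1$ or $0$ according as $\delta(\Gamma)$
is $0$, $1$ or larger. A nonzero element of $\q$ is nonzero on every plane, which
gives the remaining assertions.
\end{proof}

\begin{Prop}\label{Prop:cores}
Every core is essential and has the generic stabilizer given in
Table~\ref{Tbl:cores}. This stabilizer has one-dimensional projection to each ideal
$\fsl_2$.
\end{Prop}
\begin{proof}
Cores 1 and 2 are clear. Cores 3, 16, 17, 19 and 27 follow from
Lemma~\ref{Lem:normal}. Cores 20 and 25 are the isotropy modules of the symmetric
pairs $(\so_{2n},\gl_n)$ and $(E_6,\so_{10}\oplus\ft_1)$. Their stabilizers can be read
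from the Satake diagrams. These map onto the center because $E$ has no invariants,
that is, because the pairs are not of tube type.

In cores 7, 10 and 14, write $V=U\otimes\C^{2n}$. The first ideal has generic
stabilizer $\fsl_2$, $0$ and $\fsl_3$, respectively. Its invariants are freely
generated by the scalar products of the $2n$ vectors and, in cores 10 and 14, one
more quartic \cite{E1,S}. So the quotient is the adjoint module of $\fsp_{2n}$ plus
a trivial module. Lemma~\ref{Lem:quot} gives the result.

For the rest we use Lemma~\ref{Lem:basic}(3). Taking the stabilizer of one summand
$S$, $\Lambda^2\C^4$ or $\Lambda^3_0\C^6$ gives the reductions
$$8\to7,\qquad 11\to9,\qquad 13\to10,\qquad 15\to16,\qquad 26\to16,$$
where $k$ drops by one in $11\to9$. It turns cores 18 and 23 into diagrams of defect
$1$: a double edge with labels $2,1$, and a $\chi$-tail at a vertex with label $2$.

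In cores 4, 11 and 12, the stabilizer of the first summand is $\gl(P)$, where
$S=\T(P)$. Its projection to $\fsl_2$ is a nonzero multiple of the trace. The result
now follows from Lemma~\ref{Lem:normal}(1).

In cores 5, 6, 21, 22 and 24, the first summand decomposes the tautological module
of $\fsl_n$. Its stabilizer consists of the block diagonal operators with the
following conditions on traces: opposite traces on two planes in cores 5 and 6,
equal traces on the $m$ planes in cores 21 and 22, and zero traces on two
$3$-spaces in core 24. The remaining summands require the eigenvalue $-\chi(x)$ on
one generic eigenpair in each diagonal block, or on $k$ of them in core 24. Solving
these conditions gives the entries of the table.
\end{proof}

\begin{proof}[Proof of parts (c) and (d) of Theorem~\ref{Thm:main}]
The modules in (2) are handled by Proposition~\ref{Prop:diag}. The generic stabilizer
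of a diagram of defect $0$ maps onto the ideal at any vertex with label $1$, with
kernel $\bigoplus\fsp_{2d_p}$. Together with Proposition~\ref{Prop:cores}, this shows
that the modules in (3) are essential and have the stated stabilizers.

Conversely, let $V$ be indecomposable and essential, with $\g$ not simple. Let $\fa$
be a simple ideal of rank at least $2$. By
Propositions~\ref{Prop:D}--\ref{Prop:sp}, either $V_\fa$ is a core, or $\fa$ is
symplectic and all blocks of $V_\fa$ are ordinary. Take the maximal ones among these
cores. Add to them the non-ordinary blocks on which no ideal of rank at least $2$
acts. Those are core 1, core 2, and core 3 with $m\leqslant4$, $n=1$.

By the same propositions, the cores so obtained have no common blocks, and an ideal
of rank at least $2$ acting on one of them acts on no block outside it. The remaining
blocks are ordinary. They define a graph with tails, whose vertices are all the
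ideals $\fsl_2$ and the larger symplectic ideals that act on no core. Its connected
components are diagrams or isolated vertices.

Suppose that there is no core. Then $V=V(\Gamma)$ for one diagram $\Gamma$, and
$\g\subset\g(\Gamma)$ has the same derived algebra as $\g(\Gamma)$. By $(\dagger)$ and
Proposition~\ref{Prop:diag}, $\delta(\Gamma)\leqslant1$. So there is at most one
$\chi$-tail, and $\g=\g(\Gamma)$. This is case (2).

Suppose that there is a core. A {\it contact} is a pair consisting of an ideal
$\fb\cong\fsl_2$ and a block of a core on which $\fb$ acts non-trivially. By
Proposition~\ref{Prop:cores}, each contact confines the projection of $\s$ to $\fb$
to a line. Acting by $\mathrm{SL}_2$ on that block alone, we can move each of these
lines independently of the others and of the graph. So they are in general position.

As $V$ is indecomposable, every connected component of the graph has a contact. If a
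component has positive defect, or has two contacts, then
Proposition~\ref{Prop:diag} shows that $\s$ projects trivially to the corresponding
$\fb$. This is impossible. So each component has exactly one contact, and is an
isolated vertex or a diagram of defect $0$. In particular, the two ideals $\fsl_2$ of
core 12 are distinct. By indecomposability there is only one core. This is case (3).
\end{proof}

\section{Conventions and notation}\label{Sec:not}

Lie algebras of algebraic groups are denoted by the corresponding fraktur letters.
Ideals are algebraic, simple ideals are non-commutative, and modules come from
finite-dimensional algebraic representations. In the tables, $+$ means direct sum.
We identify $\fsp_2=\fsl_2=\so_3$, $\so_4=\fsl_2\oplus\fsl_2$, $\so_5=\fsp_4$ and
$\so_6=\fsl_4$. A classical algebra with a non-positive subscript is zero.

\begin{longtable}{p{3cm} p{11.5cm}}
$\ft_k$&the Lie algebra of a $k$-dimensional torus.\\
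$\fu_k$&the Lie algebra of a $k$-dimensional commutative unipotent group.\\
$\fsp_{2k-1}$&the stabilizer in $\fsp_{2k}$ of a nonzero vector of $\C^{2k}$.\\
$\C^n$&the tautological module of a classical algebra, or the smallest non-trivial
module of an exceptional one.\\
$S$&the spin module, or a half-spin module, of $\so_m$.\\
$\Lambda_0^k\C^{2n}$&the $k$-th fundamental module of $\fsp_{2n}$.\\
$\T(E)$&the module $E\oplus E^*$.\\
$kE$&the direct sum of $k$ copies of $E$.\\
$E\otimes\chi$&the module $E$ twisted by a character $\chi$ of the center.\\
$E_{(k)}$&the module $E$ with $\ft_1$ acting by the weight $k$. In
Table~\ref{Tbl:cores}, the center acts trivially on summands without a subscript.\\
$V^\g$&the subspace of vectors killed by $\g$.
\end{longtable}

\begin{thebibliography}{GKW}
\bibitem[AVE]{AVE} E.M. Andreev, E.B. Vinberg, A.G. Elashvili,
{\it Orbits of greatest dimension in semi-simple linear Lie groups},
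Funct. Anal. Appl. 1 (1967), 257--261.
\bibitem[E1]{E1} A.G. Elashvili, {\it Canonical form and stationary subalgebras of
points of general position for simple linear Lie groups},
Funct. Anal. Appl. 6 (1972), 44--53.
\bibitem[E2]{E2} A.G. Elashvili, {\it Stationary subalgebras of points of the common
state for irreducible linear Lie groups}, Funct. Anal. Appl. 6 (1972), 139--148.
\bibitem[GKW]{GKW} C. Gorodski, A. Kollross, B. Wilking, {\it Actions on positively
curved manifolds and boundary in the orbit space}, arXiv:2112.00513.
\bibitem[HH]{HH} W.-C. Hsiang, W.-Y. Hsiang, {\it Differentiable actions of compact
connected classical groups II}, Ann. of Math. 92 (1970), 189--223.
\bibitem[H]{H} W.-Y. Hsiang, {\it Cohomology theory of topological transformation
groups}, Springer, 1975.
\bibitem[K1]{K1} F. Knop, {\it Weylgruppe und Momentabbildung},
Invent. Math. 99 (1990), 1--23.
\bibitem[K2]{K2} F. Knop, {\it Classification of multiplicity free symplectic
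representations}, J. Algebra 301 (2006), 531--553.
\bibitem[K3]{K3} F. Knop, {\it Invariant functions on symplectic representations},
J. Algebra 313 (2007), 223--251.
\bibitem[Kr]{Kr} M. Kr\"amer, {\it Hauptisotropiegruppen bei endlich dimensionalen
Darstellungen kompakter halbeinfacher Liegruppen}, Diplomarbeit, Bonn, 1966.
\bibitem[L]{L} I.V. Losev, {\it Computation of the Cartan spaces of affine homogeneous
spaces}, Mat. Sb. 198 (2007), no.~10. Numbering refers to the preprint of June 2006.
\bibitem[PV]{PV} V.L. Popov, E.B. Vinberg, {\it Invariant theory}, in: Algebraic
Geometry IV, Encyclopaedia Math. Sci. 55, Springer, 1994.
\bibitem[S]{S} G.W. Schwarz, {\it Representations of simple Lie groups with regular
rings of invariants}, Invent. Math. 49 (1978), 167--191.
\end{thebibliography}
\end{document}
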